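\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sys}{\operatorname{Sys}}
\newcommand{\indfr}{\operatorname{ind}_{\operatorname{FR}}}
\newcommand{\indsys}{\operatorname{ind}_{\operatorname{sys}}^{S^1}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{remark*}{Remark}

\title{A short proof of the capacity formula for the systolic $S^1$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matijevi\'c proved that the Fadell--Rabinowitz index of the space of generalized systoles of a convex body counts the Gutt--Hutchings capacities that are equal to the first one. We give a shorter proof. Like the original, it starts from the description of these capacities by Clarke's dual functional. We then compare the systoles with the low sublevel sets of this functional through two equivariant maps: one averages a loop in time, and the other translates it in space. These maps replace the finite-dimensional reduction, the Vietoris--Begle theorem and the theory of non-smooth critical points. The argument also shows that systoles exist and that the index is finite over every field.
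\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset\R^{2n}$ be a convex body, that is, a compact convex set with non-empty interior. No regularity of $\partial K$ is assumed. Suppose that $0\in\operatorname{int}K$, and let $H_K$ be the square of the gauge function of $K$. We write $\partial H_K$ for its subdifferential, $H_K^*$ for its Fenchel conjugate, $J_0$ for the standard complex structure, and $\T=\R/\mathbb Z$.

A \emph{generalized closed characteristic} is an absolutely continuous loop $\gamma:\T\to\partial K$ such that, for some $T>0$,
\begin{equation}\label{char}
\dot\gamma(t)\in TJ_0\,\partial H_K(\gamma(t))\quad\text{a.e.}
\end{equation}
Such a loop is Lipschitz, and $T$ equals its action
\[
\cA(\gamma)=\frac12\int_\T\langle -J_0\dot\gamma,\gamma\rangle\,dt.
\]
The characteristics of least action are the \emph{generalized systoles}. They form a space $\sys(\partial K)$, which carries the uniform topology. On this and all other spaces of loops, $S^1$ acts by time shifts.

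\medskip
\noindent\textbf{Fadell--Rabinowitz index}

We use Alexander--Spanier cohomology with coefficients in a fixed field $\mathbb F$. For a metrizable $S^1$-space $X$, let $e\in H^2_{S^1}(X)=H^2(X\times_{S^1}ES^1)$ be the pullback of a generator of $H^2(BS^1)$. The index of $X$ is
\[
\indfr(X)=\sup\{k\geq1\mid e^{k-1}\neq0\},\qquad \indfr(\emptyset)=0.
\]
We need three of its standard properties \cite{FR78}.
\begin{itemize}
\item \emph{Monotonicity.} If there is a continuous equivariant map $X\to Y$, then $\indfr(X)\leq\indfr(Y)$.
\item \emph{Continuity.} Every closed invariant subset of $X$ has an invariant neighborhood of the same index.
\item \emph{Finiteness.} If $X$ is compact and the action is free, then $\indfr(X)<\infty$.
\end{itemize}
The third follows from the second: $e$ vanishes on an invariant open neighborhood of each free orbit, and $e^m=0$ if $m$ such neighborhoods cover $X$.

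\begin{Definition}[\cite{Mat25}]
The \emph{systolic $S^1$-index} of a convex body $K$ is
\[
\indsys(K)=\indfr\big(\sys(\partial(K-q))\big),\qquad q\in\operatorname{int}K.
\]
\end{Definition}

Let $\Lambda$ be the Hilbert manifold of loops in $H^1(\T,\R^{2n})$ with mean zero and action one, with the $H^1$-topology. Clarke's dual functional and the Ekeland--Hofer spectral invariants \cite{EH87} are
\begin{gather*}
\Psi_K:\Lambda\to\R,\qquad \Psi_K(x)=\int_\T H_K^*(-J_0\dot x)\,dt,\\
s_i(K)=\inf\{L>0\mid\indfr(\{\Psi_K<L\})\geq i\}.
\end{gather*}
Let $c_i^{GH}$ be the Gutt--Hutchings capacities \cite{GH18}, also taken over $\mathbb F$. By \cite[Theorem A]{Mat24}, every convex body with $0\in\operatorname{int}K$ satisfies
\begin{equation}\label{GH}
c_i^{GH}(K)=s_i(K),\qquad i\geq1.
\end{equation}
Both \cite{Mat24} and \cite{Mat25} work over $\mathbb Z_2$ and note that any field may be used; the signs needed for \eqref{GH} in general are treated in \cite{Deu26}.

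Our purpose is to give a short proof of the following theorem of Matijevi\'c.

\begin{Theorem}[{\cite[Theorem 1.2]{Mat25}}]\label{main}
Every convex body $K\subset\R^{2n}$ with $0\in\operatorname{int}K$ satisfies
\[
\indfr(\sys(\partial K))=\max\{i\geq1\mid c_i^{GH}(K)=c_1^{GH}(K)\}.
\]
Consequently, for an arbitrary convex body $K$, the number $\indsys(K)$ is independent of $q$ and equals the right-hand side.
\end{Theorem}

In particular, convex bodies with symplectomorphic interiors have the same systolic $S^1$-index.

\begin{remark*}
In \cite{Mat25}, the finiteness of the two sides is deduced from $c_i^{GH}(K)\to\infty$. This divergence holds over $\mathbb Q$, but \c{C}ineli, Ginzburg and G\"urel have shown that the sequence is bounded in positive characteristic (see \cite[Section 1]{Deu26}). We obtain finiteness, over any field, from the freeness of the action on systoles.
\end{remark*}

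The proof in \cite{Mat25} takes \eqref{GH} as given, and so does ours. The problem is then to relate $\sys(\partial K)$ to the sublevel sets of $\Psi_K$, and \cite{Mat25} does this with three tools. The non-smooth dual action principle \cite{Cla81,AO14} identifies the minimizers of $\Psi_K$, up to scale, with systoles minus their means. Subtracting the mean need not be injective, so a Vietoris--Begle theorem is applied to the Borel constructions to see that it preserves the index. Finally, the $H^1$-topology is exchanged for the uniform one by the finite-dimensional reduction of \cite{EH87} for smooth strongly convex bodies, followed by a passage to the limit.

We use none of these tools. After rescaling to $s_1(K)=1$, we write $\sys(\partial K)$ as the intersection of nested compact spaces $X_r$, $r>1$, of approximate systoles. For given $r$ and for $L>1$ close to $1$, we construct continuous equivariant maps
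\[
\sys(\partial K)\xrightarrow{\ \text{average}\ }\{\Psi_K<L\}\xrightarrow{\ \text{translate}\ }X_r .
\]
When $r$ is close to $1$ the two ends have the same index, and hence so does the middle term.

Several ingredients are borrowed. The compactness argument and the final use of the continuity of the index are standard and appear in \cite{Mat25}. The first map is the classical Steklov average. Recognizing solutions by equality in the Fenchel--Young inequality goes back to Brezis and Ekeland \cite{BE76}; see \cite{GM05} for Hamiltonian systems. The estimate for the second map is a quantitative form of Clarke's principle \cite{Cla81} at the minimal level. A related use of duality for almost optimizers of functional inequalities is found in \cite{Car16}.

Theorem \ref{main} was introduced in order to extend the Zoll property to non-smooth bodies; see \cite{Hai25} for dynamical extensions of this property.

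\begin{Definition}[\cite{Mat25}]
A convex body $K\subset\R^{2n}$ is \emph{generalized Zoll} if $\indsys(K)\geq n$. It has the \emph{uniqueness of systoles} property if any two systoles that meet are reparametrizations of each other. A body with this property is \emph{Zoll} if its systoles cover $\partial K$.
\end{Definition}

For completeness, we also derive this application. Here we follow \cite{GGM21,Mat25} and claim no new idea.

\begin{Theorem}[{\cite[Theorem 1.7]{Mat25}}]\label{zoll}
For convex bodies in $\R^{2n}$:
\begin{enumerate}
\item The generalized Zoll property is equivalent to $c_1^{GH}=c_n^{GH}$.
\item Under uniqueness of systoles, the generalized Zoll and Zoll properties are equivalent.
\item The generalized Zoll bodies form a closed subset for the Hausdorff distance.
\end{enumerate}
\end{Theorem}

\section{Spaces of generalized and approximate systoles}

In this section we replace the differential inclusion \eqref{char} by integral inequalities. We fix $K$ with $0\in\operatorname{int}K$ and abbreviate $H=H_K$ and $\Psi=\Psi_K$.

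\subsection{Functionals and normalization}

The functions $H$ and $H^*$ are convex, positively $2$-homogeneous, and bounded above and below by positive multiples of $|\cdot|^2$. The Fenchel--Young inequality says that $H(v)+H^*(p)\geq\langle p,v\rangle$, with equality exactly when $p\in\partial H(v)$. Together with Euler's identity, it gives
\begin{equation}\label{euler}
\langle p,v\rangle=2H(v),\qquad H^*(p)=H(v)\qquad\text{for }p\in\partial H(v).
\end{equation}

On $W=H^1(\T,\R^{2n})$ we consider the action $\cA$ and the functionals
\[
\cH(z)=\int_\T H^*(-J_0\dot z)\,dt,\qquad \cE(z)=\int_\T H(z)\,dt.
\]
All three are continuous and $S^1$-invariant. Adding a constant to $z$ changes neither $\cA$ nor $\cH$, and $\Psi=\cH|_\Lambda$. Integration by parts shows that the bilinear form $\int_\T\langle-J_0\dot y,z\rangle\,dt$ is symmetric. Hence
\begin{gather}
\cA(z+y)=\cA(z)+\int_\T\langle-J_0\dot y,z\rangle\,dt+\cA(y),\label{expand}\\
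|\cA(z)-\cA(y)|\leq\tfrac12\|\dot z+\dot y\|_{L^2}\|z-y\|_{L^2}.\label{difference}
\end{gather}
By Wirtinger's inequality and the lower bound on $H^*$, there is $C=C(K)>0$ with
\begin{equation}\label{wirtinger}
|\cA(z)|\leq\|\dot z\|_{L^2}^2\leq C\,\cH(z),\qquad z\in W.
\end{equation}
In particular, $s_1(K)=\inf\Psi>0$.

Dilating $K$ by $\lambda$ dilates its characteristics by $\lambda$, and multiplies their actions and all $s_i(K)$ by $\lambda^2$. \emph{We therefore assume, until the end of Section \ref{sectionindex}, that $s_1(K)=1$.} Then
\begin{equation}\label{iso}
\cA(z)\leq\cH(z),\qquad z\in W.
\end{equation}
Indeed, this is trivial if $\cA(z)\leq0$, and otherwise we can translate and rescale $z$ so that it lies in $\Lambda$.

\subsection{Approximate systoles}

For $r\geq1$, consider the $S^1$-space
\[
X_r=\{z\in W\mid \cA(z)=1,\ \cH(z)\leq r,\ \cE(z)\leq r\}
\]
with the \emph{uniform} topology. These spaces increase with $r$, and $X_1=\bigcap_{r>1}X_r$.

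\begin{lemma}\label{approximate}
The spaces $X_r$ have the following properties.
\begin{enumerate}
\item Each $X_r$ is compact.
\item Every generalized closed characteristic has action at least $1$, and those of action $1$ are exactly the elements of $X_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Claim} (1): The set $X_r$ is bounded in $W$, so every sequence in it has a subsequence that converges weakly in $W$ and uniformly. Along this subsequence $\cE$ passes to the limit, and so does $\cA$ by \eqref{difference}. The functional $\cH$ is convex and continuous, hence weakly lower semicontinuous. Thus the limit lies in $X_r$.

\textbf{Claim} (2): If $\gamma$ is a characteristic of action $T$, then $\cE(\gamma)=1$, and $\cH(\gamma)=T^2$ by \eqref{euler}. So $T\geq1$ by \eqref{iso}, and $\gamma\in X_1$ if $T=1$.

Conversely, let $z\in X_1$. The non-negative function $H(z)+H^*(-J_0\dot z)-\langle-J_0\dot z,z\rangle$ has integral $\cE(z)+\cH(z)-2\leq0$. It follows that $\cE(z)=\cH(z)=1$ and that $-J_0\dot z\in\partial H(z)$ almost everywhere.

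It remains to see that $z$ lies on $\partial K$. Both $z$ and $H\circ z$ are absolutely continuous. For almost every $t$, both are differentiable at $t$ and $p=-J_0\dot z(t)$ belongs to $\partial H(z(t))$. The function $s\mapsto H(z(s))-\langle p,z(s)\rangle$ then has a minimum at $t$, so
\[
(H\circ z)'(t)=\langle p,\dot z(t)\rangle=0.
\]
Hence $H\circ z$ is constant, with value $\cE(z)=1$.
\end{proof}

\section{Computation of the systolic $S^1$-index}\label{sectionindex}

We now construct the two maps and deduce Theorem \ref{main}. Sublevel sets of $\Psi$ always carry the $H^1$-topology.

\subsection{Comparison with Clarke's dual functional}

\begin{lemma}[Averaging]\label{average}
For every $L>1$ there is a continuous equivariant map $X_1\to\{\Psi<L\}$.
\end{lemma}

\begin{proof}
Choose $h>0$ with $1-Ch>1/L$, and put
\[
z_h(t)=\frac1h\int_0^h z(t+s)\,ds.
\]
Since $\dot z_h=(z(\cdot+h)-z)/h$, the equivariant linear map $z\mapsto z_h$ is continuous from the uniform norm to the $H^1$-norm.

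Let $z\in X_1$. The derivative $\dot z_h$ is an average of time shifts of $\dot z$, so Jensen's inequality gives $\cH(z_h)\leq\cH(z)\leq1$. Moreover, $\|z_h-z\|_{L^2}\leq h\|\dot z\|_{L^2}$, so \eqref{difference} and \eqref{wirtinger} give $\cA(z_h)\geq1-Ch>1/L$. The required map is therefore
\[
z\longmapsto\frac{z_h-\int_\T z_h\,dt}{\sqrt{\cA(z_h)}}.\qedhere
\]
\end{proof}

In the other direction, we would like to translate each loop so as to minimize $\cE$. The best translation need not be unique, so we select one using a strictly convex function close to $H$.

\begin{lemma}[Translation]\label{translate}
For every $r>1$ there are $L>1$ and a continuous equivariant map $\{\Psi<L\}\to X_r$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1/(C+1)$ and $L=1+\varepsilon^2$. Smooth strictly convex bodies are dense among convex bodies \cite{Sch14}, so there is one between $K$ and $\sqrt{1+\varepsilon}\,K$. Its squared gauge $G$ is strictly convex and $C^1$, obeys \eqref{euler} in place of $H$, and satisfies
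\[
G\leq H\leq(1+\varepsilon)G,\qquad H^*\leq G^*.
\]

For $x\in\Lambda$, the function $b\mapsto\int_\T G(x+b)\,dt$ on $\R^{2n}$ is strictly convex and coercive. Its minimizer $b(x)$ is the unique solution of
\begin{equation}\label{center}
\int_\T\nabla G(x+b)\,dt=0,
\end{equation}
and is unchanged by time shifts of $x$. If $x_j\to x$, then $b(x_j)$ is bounded, because $\int_\T G(x_j+b(x_j))\,dt\leq\int_\T G(x_j)\,dt$, and each of its limit points solves \eqref{center}. Hence $b(x_j)\to b(x)$. The map $x\mapsto z=x+b(x)$ is thus continuous and equivariant.

Suppose that $\Psi(x)<L$. Then $\cA(z)=1$ and $\cH(z)<L$, and we have to bound $m=\int_\T G(z)\,dt$. By \eqref{center}, there is a closed loop $y\in W$ with $-J_0\dot y=\nabla G(z)$. From \eqref{euler} for $G$ and from \eqref{wirtinger} we get
\[
\int_\T\langle-J_0\dot y,z\rangle\,dt=2m,\qquad
\cH(y)\leq\int_\T G^*(\nabla G(z))\,dt=m,\qquad
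\cA(y)\geq-Cm.
\]
Convexity and $2$-homogeneity give $\cH(z+\varepsilon y)\leq(1+\varepsilon)(\cH(z)+\varepsilon\cH(y))$. Applying \eqref{expand} and \eqref{iso} to $z+\varepsilon y$, we find
\[
1+2\varepsilon m-C\varepsilon^2m\ \leq\ \cA(z+\varepsilon y)\ \leq\ \cH(z+\varepsilon y)\ \leq\ (1+\varepsilon)(1+\varepsilon^2+\varepsilon m).
\]
This rearranges to $(1-(C+1)\varepsilon)\,m\leq1+\varepsilon+\varepsilon^2$, so that
\[
\cE(z)\leq(1+\varepsilon)m\leq\frac{(1+\varepsilon)(1+\varepsilon+\varepsilon^2)}{1-(C+1)\varepsilon}.
\]
The constant $C$ depends only on $K$. For small $\varepsilon$, both this bound and $L$ are therefore at most $r$, and $z\in X_r$ for all $x\in\{\Psi<L\}$.
\end{proof}

\subsection{The capacity formula}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\inf\Psi=1$, Lemma \ref{translate} shows that $X_r\neq\emptyset$ for every $r>1$. By compactness $X_1\neq\emptyset$, and so $X_1=\sys(\partial K)$ by Lemma \ref{approximate}.

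Every systole $\gamma$ is injective. Indeed, if $\gamma(a)=\gamma(a+\tau)$ with $0<\tau<1$, then $t\mapsto\gamma(a+\tau t)$, $t\in[0,1]$, is a closed characteristic of action $\tau<1$, which is impossible. Hence $S^1$ acts freely on the compact space $X_1$, and $k=\indfr(X_1)$ satisfies $1\leq k<\infty$.

By continuity of the index, $X_1$ has an invariant neighborhood $U$ in $X_2$ of index $k$. The compact sets $X_r$ decrease to $X_1$ as $r\downarrow1$, so $X_r\subset U$ for some $r>1$. Let $L_0>1$ be the level given by Lemma \ref{translate} for this $r$. For every $L\in(1,L_0]$, Lemmas \ref{average} and \ref{translate} and monotonicity yield
\[
k=\indfr(X_1)\leq\indfr(\{\Psi<L\})\leq\indfr(X_r)\leq\indfr(U)=k.
\]
Thus $s_i(K)=1$ for $i\leq k$, while $s_i(K)\geq L_0>1$ for $i>k$. By \eqref{GH}, this is the asserted formula. The last statement of the theorem follows because the capacities are invariant under translations.
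\end{proof}

\section{Application to generalized Zoll convex bodies}

We finish by deducing Theorem \ref{zoll}. The Gysin sequence argument in its second part is that of \cite[Lemma 3.1]{GGM21}, as adapted in \cite{Mat25}.

\begin{proof}[Proof of Theorem \ref{zoll}]
\textbf{Claim} (1): This follows from Theorem \ref{main}, since $c_i^{GH}(K)$ is non-decreasing in $i$.

\textbf{Claim} (2): Assume that $0\in\operatorname{int}K$, and put $S=\sys(\partial K)$. By hypothesis, two systoles with the same initial point differ by a reparametrization. The density $\frac12\langle-J_0\dot\gamma,\gamma\rangle$ equals the minimal action almost everywhere along both, so the reparametrization is a time shift. This shift is trivial because systoles are injective. As $S$ is compact, $\gamma\mapsto\gamma(0)$ embeds $S$ into $\partial K\cong S^{2n-1}$. The embedding is onto exactly when $K$ is Zoll.

Let $k=\indfr(S)$, so that $1\leq k<\infty$. In the exact Gysin sequence
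\[
H^{2k-1}(S)\longrightarrow H^{2k-2}_{S^1}(S)\xrightarrow{\ \smile e\ }H^{2k}_{S^1}(S),
\]
the non-zero class $e^{k-1}$ is sent to zero. Therefore $H^{2k-1}(S)\neq0$. If $K$ is Zoll, then $S\cong S^{2n-1}$, which forces $k=n$. Otherwise $S$ is homeomorphic to a compact subset of $\R^{2n-1}$. By Alexander duality \cite{Spa66}, its cohomology vanishes in degrees $\geq2n-1$, and so $k<n$.

\textbf{Claim} (3): The capacities are monotone, translation invariant and $2$-homogeneous, hence continuous on convex bodies for the Hausdorff distance. The equation in (1) therefore defines a closed set.
\end{proof}

\end{document}
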